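\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[colorlinks=true, linkcolor=black, citecolor=blue, urlcolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\act}{\curvearrowright}
\newcommand{\fA}{\mathfrak A}
\newcommand{\scrB}{\mathscr B}
\newcommand{\scrM}{\mathscr M}
\newcommand{\cS}{\mathcal S}
\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fr}{\textup{fr}}
\newcommand{\uc}{\textup{c}}
\newcommand{\ovt}{\mathbin{\overline\otimes}}

\begin{document}

\title[The field algebras of Yang-Mills theory]{The field algebras of 1+1-dimensional Yang-Mills theory: an elementary approach}
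\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the structure theorem of Brothier and Stottmeister for the von Neumann algebras of time-zero fields of abelian Yang-Mills theory in 1+1 dimensions (YM$_{1+1}$). A single crossed-product description covers all heat-kernel states. For homogeneous states, the theorem then follows from the law of large numbers. For inhomogeneous states of the $U(1)$ theory, nonsingularity, ergodicity and the type III property all follow from the parallelogram law. The argument needs only summable inverse temperatures, instead of $p$-summable ones with $p<\frac12$, and a short addition identifies the algebra as the hyperfinite factor of type III$_1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}
Yang-Mills theory in one spatial dimension is a test case for the rigorous canonical quantization of gauge fields. Its continuum formulation was studied by Dimock \cite{Dim96} and by Driver and Hall \cite{DH99}. Brothier and Stottmeister \cite{BS19} start instead from Hamiltonian lattice gauge theory \cite{KS75}. They form an inductive limit of field algebras over dyadic lattices, on which Thompson's group $V$ acts by a construction of Jones \cite{Jon17, Jon18}. Gibbs states of the lattice Hamiltonians define the \emph{heat-kernel states} of the limit, and each of these generates a von Neumann algebra $\scrM$.\\[0.1cm]
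The main result of \cite{BS19} is the determination of $\scrM$ for abelian structure groups, and it has two parts. For homogeneous states, $\scrM$ is an explicit semifinite crossed product with a state-preserving action of $V$ \cite[Theorem 3.24]{BS19}. For the group $U(1)$ and inhomogeneous inverse temperatures $\beta\in\ell^p$, $0<p<\frac12$, it is a crossed product that is a hyperfinite type III factor \cite[Theorems 3.29 and 3.31]{BS19}. The proofs, which are the only ones we know of, appear in the companion article \cite{BS20}. In both cases, they use Kakutani's theorem \cite{Kak48} to compare a product measure with its translates by step functions. In the second case, a continuity argument, which is the source of the restriction $p<\frac12$, leads from step functions to finitely supported translations. Ergodicity and type are then obtained from an auxiliary infinite tensor product of type I factors.\\[0.1cm]
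We prove both parts from the definitions, using neither Kakutani's theorem nor infinite tensor products of factors. The proof rests on three observations.
\begin{itemize}
\item[(1)] The algebra $\scrM$ is always a crossed product for the sum of the translates of the product measure, whether these are singular or equivalent. Thus, the representation has to be identified only once.
\item[(2)] In the homogeneous case, the set of equidistributed configurations separates all these translates simultaneously.
\item[(3)] In the inhomogeneous case, the weights $m(j)\propto e^{-\beta j^2/2}$ satisfy the exact identity $m(j+h)m(j-h)=e^{-\beta h^2}m(j)^2$. With the Cauchy-Schwarz inequality, it gives nonsingularity and continuity of translations. It also prescribes the second differences of the logarithm of any invariant density, which turns out to be incompatible with that continuity. No partition function has to be estimated.
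\end{itemize}
The third step works for every $\beta\in\ell^1$, and one further paragraph shows that the type is III$_1$. This answers two questions from the introduction of \cite{BS20}: whether summability suffices, and which types III$_\lambda$ occur.\\[0.1cm]
The crossed products in the statements are due to Brothier and Stottmeister, and so is the idea of proving ergodicity by approximating single-site translations with step functions. Our inequality \eqref{eq:CM} is the discrete counterpart of a familiar consequence of the Cameron-Martin formula, see \cite[Chapter 2]{Bog98}. For type III$_1$ results about ordinary Gaussian measures, we refer to \cite{AIM21, MV22}. Detecting the type by transformations that escape to infinity goes back to Araki and Woods \cite{AW68} and to Krieger, cf.~\cite{Kri76}.\\[0.1cm]
The article has three further sections.\\[0.1cm]
In section \ref{sec:kin}, we recall the model and prove the general crossed-product description.\\[0.1cm]
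In section \ref{sec:vna}, we prove the structure theorem: the homogeneous part is theorem \ref{th:hom}, and the inhomogeneous part is theorem \ref{th:inhom}. The refinement to type III$_1$ is theorem \ref{th:III1}.\\[0.1cm]
In section \ref{sec:con}, we comment on the scope of the method.

\section{Abelian lattice gauge fields: Kinematics}
\label{sec:kin}
Throughout, $G$ is a non-trivial compact abelian group whose dual $\hat G$ is countable and written additively. Countability is automatic once $\hat G$ carries a strictly positive probability measure. We rescale space to the unit interval and label each edge by its left endpoint, as in \cite{BS20}.

\subsection{Basic constructions}
\label{sec:basics}
Let $\D$ be the set of dyadic rationals in $[0,1)$. A \emph{dyadic interval} is a subinterval of the form $[j2^{-n},(j+1)2^{-n})$. A \emph{lattice} is a finite partition $t$ of $[0,1)$ into dyadic intervals, its edges, and $\D_t$ denotes the set of their left endpoints. Lattices are directed by refinement. For the cofinal sequence of lattices with $2^n$ equal edges, we replace the subscript $t$ by $n$.

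\begin{definition}
\label{def:config}
We put $X=\hat G^{\D}$, with its product Borel structure. We denote by $K_t\subset X$ the subgroup of functions that are constant on each edge of $t$, and by $K=\bigcup_tK_t$ the countable group of step functions, which acts on $X$ by translation. The homomorphism $q_t:X\to K_t$ sends $x$ to the unique element of $K_t$ that agrees with $x$ on $\D_t$.
\end{definition}

The field algebra of $t$ is $\fA_t=B(L^2(G^{\D_t}))$. The Fourier transform identifies it with $B(\ell^2(K_t))$. The operators $f\lambda_k$, where $f\in\ell^\infty(K_t)$ and $\lambda_k$ is the shift by $k\in K_t$, span a $\sigma$-weakly dense $*$-subalgebra.

When an edge is bisected, its tensor factor is embedded by $a\mapsto U(a\otimes1)U^*$, where $(U\psi)(g,g')=\psi(gg',g')$. In the Fourier basis, $U\delta_{(i,j)}=\delta_{(i,i+j)}$. Hence, $U$ commutes with $f\otimes1$ and conjugates $\lambda_k\otimes1$ to $\lambda_k\otimes\lambda_k$. For a refinement $s$ of $t$, the normal embedding $\fA_t\to\fA_s$ is therefore given by
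\begin{align}
\label{eq:refine}
f\lambda_k&\longmapsto(f\circ q_t)\lambda_k.
\end{align}
The semi-continuum field algebra is the $C^*$-inductive limit $\fA=\varinjlim_t\fA_t$.

An element $v$ of Thompson's group $V$ is a bijection of $[0,1)$ that maps each edge of any sufficiently fine lattice $t$ increasingly and affinely onto an edge of a lattice $vt$. It acts on $X$ and $K$ by $vx=x\circ v^{-1}$. Jones' action $V\act\fA$ moves the tensor factors of $\fA_t$ to those of $\fA_{vt}$, i.e.
\begin{align}
\label{eq:jones}
v\cdot(f\lambda_k)&=(f\circ v^{-1})\lambda_{vk}.
\end{align}

\subsection{States and representations}
\label{sec:states}
Given strictly positive probability measures $m_d$ on $\hat G$, $d\in\D$, we put
\begin{align*}
\mu&=\bigotimes_{d\in\D}m_d, & \mu_t(x)&=\prod_{d\in\D_t}m_d(x(d)),\qquad x\in X.
\end{align*}
The restriction of $\mu_t$ to $K_t$ is a diagonal density matrix. The corresponding normal state of $\fA_t$ satisfies
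\begin{align}
\label{eq:state}
\omega_t(f\lambda_k)&=\delta_{k,0}\int_Xf\circ q_t\,d\mu.
\end{align}
By \eqref{eq:refine}, these states are coherent and define a state $\omega$ of $\fA$.

\begin{definition}
\label{def:vna}
The von-Neumann field algebra is $\scrM=\pi_\omega(\fA)''$, where $\pi_\omega$ is the GNS representation. Its GNS vector state is again denoted by $\omega$.
\end{definition}

Up to the labelling of the edges, $X$, $K$, $\fA$ and $\scrM$ are the objects $W_{\D,L}(\hat G)$, $\hat G_{\fr}$, $\overleftarrow{\fA}_{\D,L}$ and $\overleftarrow{\scrM}_{m,\D,L}$ of \cite{BS19}.

\subsection{The crossed-product structure}
\label{sec:crossed}
Let $K$ act nonsingularly on a standard $\sigma$-finite measure space $(Z,\nu)$. The crossed product $L^\infty(Z,\nu)\rtimes K$ is generated by $L^\infty(Z,\nu)$ and a unitary representation $k\mapsto u_k$ with $(u_k^*fu_k)(z)=f(k\cdot z)$. It has a faithful normal conditional expectation $E$ onto $L^\infty(Z,\nu)$, given by $E(fu_k)=\delta_{k,0}f$. We use two textbook facts \cite[Section XIII.1]{Tak03}:
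\begin{itemize}
\item[(a)] If $\nu$ is invariant, then $\int E(\,\cdot\,)\,d\nu$ is a faithful normal semifinite trace.
\item[(b)] If the action is free and ergodic, the crossed product is a factor. It is of type III if and only if no $\sigma$-finite invariant measure is equivalent to $\nu$.
\end{itemize}

\begin{prop}
\label{prop:crossed}
Let $\nu$ be a $\sigma$-finite measure on $X$ such that, for all Borel sets $B$,
\begin{align}
\label{eq:null}
\nu(B)=0\quad&\Longleftrightarrow\quad\mu(B+k)=0\ \text{ for all }k\in K.
\end{align}
Equip $\scrB=L^\infty(X,\nu)\rtimes K$ with the normal state $\varpi=\int E(\,\cdot\,)\,d\mu$. Then there is a state-preserving isomorphism $(\scrM,\omega)\cong(\scrB,\varpi)$ that sends $\pi_\omega(f\lambda_k)$ to $(f\circ q_t)u_k$ for $f\lambda_k\in\fA_t$. In particular, $\omega$ is faithful on $\scrM$ if and only if $K\act(X,\mu)$ is nonsingular.
\begin{proof}
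Fix $t$, and let $p\in\scrB$ be the indicator function of $q_t^{-1}(0)$. For $k\in K_t$, the projection $u_kpu_k^*$ is the indicator function of $q_t^{-1}(k)$, and these sets partition $X$. Hence, the elements $u_kpu_l^*$, $k,l\in K_t$, are matrix units. They define a normal unital embedding $j_t:\fA_t\to\scrB$ with $j_t(f\lambda_k)=(f\circ q_t)u_k$. By \eqref{eq:refine} and \eqref{eq:state}, the $j_t$ combine to a $*$-morphism $j:\fA\to\scrB$ with $\varpi\circ j=\omega$. Its image contains all bounded cylinder functions and all $u_k$, so it is $\sigma$-weakly dense. By uniqueness of the GNS representation, $\scrM\cong\pi_\varpi(\scrB)$.

It remains to see that $\pi_\varpi$ is injective. If $b\geq0$ lies in its kernel, then
\begin{align*}
0&=\varpi(u_k^*bu_k)=\int_XE(b)(x+k)\,d\mu(x), & k&\in K.
\end{align*}
Thus, $E(b)=0$ by \eqref{eq:null}, and $b=0$. Finally, $\varpi$ is faithful precisely when $\mu$ and $\nu$ have the same null sets, which gives the last assertion.
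\end{proof}
\end{prop}

A measure as in \eqref{eq:null} always exists: take a convex combination of all $K$-translates of $\mu$ with positive coefficients.

\section{The von-Neumann field algebras}
\label{sec:vna}
Proposition \ref{prop:crossed} leaves only a question about the translates of $\mu$, which we now answer for the two classes of states.

\subsection{Homogeneous states}
\label{sec:hom}
Assume that $m_d=m$ for all $d\in\D$. Let $N\subset\hat G$ be the subgroup of translations preserving $m$. It is finite because $m$ is constant and positive on it. The subgroup $N_{\fr}\subset K$ of $N$-valued step functions preserves $\mu$. We put $Q=K/N_{\fr}$, with counting measure $\mu_{\uc}$, and choose a section $\sigma:Q\to K$. Following \cite{BS19}, we let $K$ act on $X\times Q$ by
\begin{align}
\label{eq:cocycle}
k\cdot(z,c)&=(z+\kappa(k,c),k+c), & \kappa(k,c)&=k+\sigma(c)-\sigma(k+c)\in N_{\fr},
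\end{align}
and we define
\begin{align*}
\scrB_m&=L^\infty(X\times Q,\mu\otimes\mu_{\uc})\rtimes K, & \varpi_m(b)&=\int_XE(b)(z,0)\,d\mu(z).
\end{align*}
The action of Thompson's group on $\scrB_m$ is
\begin{align}
\label{eq:jonesB}
v\cdot(fu_k)&=(f\circ v^{-1})u_{vk}, & v(z,c)&=(vz,vc).
\end{align}
For \eqref{eq:jonesB}, and only there, we take $\sigma$ to be $V$-equivariant, e.g.~a section of $\hat G\to\hat G/N$ applied pointwise.\footnote{This loses no generality. Subtracting $\sigma(0)$ from $\sigma$ does not change $\kappa$ and gives $\kappa(k,0)=k-\sigma(k+N_{\fr})$. Then \eqref{eq:jonesB} is compatible with \eqref{eq:cocycle} only if $\sigma$ is equivariant.}

\begin{theo}
\label{th:hom}
Let $m$ be a strictly positive probability measure on $\hat G$.
\begin{itemize}
\item[(i)] There is a state-preserving isomorphism $(\scrM,\omega)\cong(\scrB_m,\varpi_m)$, and $\scrM$ has no type III component.
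\item[(ii)] Jones' action extends to an $\omega$-preserving action $V\act\scrM$, which this isomorphism conjugates to \eqref{eq:jonesB}.
\item[(iii)] If $\hat G$ is torsion free, then
\begin{align*}
(\scrM,\omega)&\cong\big(L^\infty(X,\mu)\ovt B(\ell^2(K)),\ \mu\otimes\langle\delta_0,\,\cdot\,\delta_0\rangle\big).
\end{align*}
This algebra is of type I$_\infty$ with diffuse center, and the state is not faithful.
\item[(iv)] If $G$ is finite and $m$ is uniform, then $(\scrM,\omega)$ is the hyperfinite II$_1$ factor with its trace.
\end{itemize}
\begin{proof}
Let $Y$ be the Borel set of all $x\in X$ such that
\begin{align*}
\lim_{n\to\infty}\frac{|\{d\in\D_n\cap I: x(d)=a\}|}{|\D_n\cap I|}&=m(a)
\end{align*}
for every $a\in\hat G$ and every dyadic interval $I$. By the strong law of large numbers, $\mu(Y)=1$. If $k\in K\setminus N_{\fr}$, then $k$ has a constant value $a'\notin N$ on some $I$. For $x\in Y$, the frequencies of $x+k$ on $I$ are then $m(\,\cdot-a')\neq m$. Hence, $Y\cap(Y+k)=\emptyset$. The sets $Y+\sigma(c)$, $c\in Q$, are therefore pairwise disjoint, and the map
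\begin{align*}
\Phi:X\times Q&\longrightarrow X, & \Phi(z,c)&=z+\sigma(c),
\end{align*}
restricts to a Borel isomorphism of the conull set $Y\times Q$ onto its image.

(i) By \eqref{eq:cocycle}, we have $\Phi(k\cdot(z,c))=\Phi(z,c)+k$. The measure $\nu=\Phi_*(\mu\otimes\mu_{\uc})$ is the sum of the translates of $\mu$ by the $\sigma(c)$. Since $N_{\fr}$ preserves $\mu$, this measure satisfies \eqref{eq:null}, and its summand for $c=0$ is $\mu$. Thus, $\Phi$ identifies $(\scrB_m,\varpi_m)$ with the pair $(\scrB,\varpi)$ of proposition \ref{prop:crossed}. The action \eqref{eq:cocycle} preserves $\mu\otimes\mu_{\uc}$, so $\scrM$ is semifinite by (a).

(ii) The group $V$ preserves $\mu$ and $\mu_{\uc}$ and fixes $0\in Q$, so \eqref{eq:jonesB} preserves $\varpi_m$. As $\sigma$ is $V$-equivariant, so is $\Phi$. The corresponding action on $\scrB$ is therefore $fu_k\mapsto(f\circ v^{-1})u_{vk}$, which extends \eqref{eq:jones}.

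(iii) The finite group $N$ is trivial. Hence, $Q=K$, $\kappa=0$, and the isomorphism follows from $\ell^\infty(K)\rtimes K=B(\ell^2(K))$. The group $K$ is infinite, and $\mu$ has no atoms because $\max m<1$.

(iv) Here, $\fA$ is an inductive limit of full matrix algebras of unbounded size, and each $\omega_t$ is the normalized trace. This is the standard construction of the hyperfinite II$_1$ factor.
\end{proof}
\end{theo}

\begin{remark}[The dual heat-kernel state]
\label{rem:dual}
An explicit conull set also replaces Kakutani's theorem in \cite[Theorem 3.37]{BS19}. That result concerns a compact Lie group $G$, or $\Z_2$, and the measure under which the holonomy along an edge of length $\ell$ is distributed according to the heat kernel at time $\beta\ell$. The holonomy $g_n$ along $[d,d+2^{-n})$ tends to $1_G$ in probability, hence almost surely along a fixed subsequence. A momentum $h\in\bigoplus_{\D}G$ replaces $g_n$ by $h_dg_n$ for all large $n$. If $h_d\neq1_G$, it thus moves a conull set off itself, which is the asserted singularity.
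\end{remark}

\subsection{Inhomogeneous heat-kernel states}
\label{sec:inhom}
We now take $G=U(1)$, $\hat G=\Z$, and inverse temperatures $\beta:\D\to\R_{>0}$. The heat-kernel state is given by
\begin{align*}
m_d(j)&=Z_d^{-1}e^{-\beta_dj^2/2}, & j&\in\Z,
\end{align*}
with normalization constants $Z_d$. For $h\in X$, we put $\|h\|^2=\sum_{d\in\D}\beta_dh(d)^2\in[0,\infty]$, and we write $\|h\|_n^2$ for the partial sum over $\D_n$. The parallelogram law reads
\begin{align}
\label{eq:par}
\mu_n(x+h)\,\mu_n(x-h)&=e^{-\|h\|_n^2}\mu_n(x)^2.
\end{align}
If the translation by $h$ is nonsingular, $R_h$ denotes the density of $B\mapsto\mu(B+h)$ w.r.t.~$\mu$.

\begin{prop}
\label{prop:CM}
The translation by $h\in X$ is nonsingular if and only if $\|h\|<\infty$. In this case,
\begin{align}
\label{eq:CM}
\mu(B+h)^2&\leq e^{\|h\|^2}\mu(B) &&\text{for all Borel sets }B\subset X,\\
\label{eq:RN}
R_hR_{-h}&=e^{-\|h\|^2} &&\text{almost everywhere.}
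\end{align}
\begin{proof}
Let $\|h\|<\infty$. For a cylinder set $B=q_n^{-1}(A)$, $A\subset K_n$, we apply \eqref{eq:par} at $x+h$ and then the Cauchy-Schwarz inequality:
\begin{align*}
\mu(B+h)=\sum_{x\in A}\mu_n(x+h)&\leq e^{\|h\|^2/2}\sum_{x\in A}\mu_n(x)^{1/2}\mu_n(x+2h)^{1/2}\leq e^{\|h\|^2/2}\mu(B)^{1/2}.
\end{align*}
The sets satisfying \eqref{eq:CM} form a monotone class, so they include all Borel sets. Nonsingularity follows from \eqref{eq:CM} for $\pm h$.

Now let the translation by $h$ be nonsingular. The conditional expectation of $R_{\pm h}$ given the coordinates in $\D_n$ is $\mu_n(x\pm h)/\mu_n(x)$. By martingale convergence, \eqref{eq:par} becomes \eqref{eq:RN} in the limit. As $R_{\pm h}>0$ almost everywhere, this forces $\|h\|<\infty$.
\end{proof}
\end{prop}

Because \eqref{eq:CM} is uniform on balls, translations are continuous along bounded sequences that converge only pointwise. This is essential below, where a sequence tends to $0$ although its norms do not.

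\begin{corollary}
\label{cor:cont}
Let $h_n\to h$ pointwise on $\D$, with $\|h_n\|\leq C$ for all $n$. For every Borel map $F$ from $X$ to a separable metric space, $F(\,\cdot+h_n)\to F(\,\cdot+h)$ in measure.
\begin{proof}
By Fatou's lemma, $\|h\|\leq C$. Given $\varepsilon>0$, choose a map $F'$ depending on finitely many coordinates such that $B=\{\dist(F,F')>\varepsilon\}$ has measure at most $\varepsilon$. For large $n$, we have $F'(\,\cdot+h_n)=F'(\,\cdot+h)$. Hence, $\dist(F(x+h_n),F(x+h))\leq2\varepsilon$ for $x$ outside $(B-h_n)\cup(B-h)$. By \eqref{eq:CM}, this set has measure at most $2e^{C^2/2}\varepsilon^{1/2}$.
\end{proof}
\end{corollary}

\begin{theo}
\label{th:inhom}
The action $K\act(X,\mu)$ is nonsingular if and only if $\beta\in\ell^1(\D)$. In this case, it is free, ergodic and of type III, there is a state-preserving isomorphism
\begin{align*}
(\scrM,\omega)&\cong\Big(L^\infty(X,\mu)\rtimes K,\ \int_XE(\,\cdot\,)\,d\mu\Big),
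\end{align*}
and $\scrM$ is a hyperfinite type III factor on which $\omega$ is faithful. In particular, all of this holds for $\beta\in\ell^p(\D)$ with $0<p<\frac12$.
\begin{proof}
Step functions are bounded, and the constant function $1$ has $\|1\|^2=\sum_d\beta_d$. The first assertion thus follows from proposition \ref{prop:CM}. Assume $\beta\in\ell^1(\D)$ from now on. Proposition \ref{prop:crossed} with $\nu=\mu$ gives the isomorphism and faithfulness. The action is free because non-zero translations have no fixed points.

\emph{Ergodicity.} Let $F\in L^\infty(X,\mu)$ be $K$-invariant, and let $d\in\D$. The step functions $1_{[d,d+2^{-n})}$ converge pointwise to $1_{\{d\}}$, and their norms are at most $\|1\|$. By corollary \ref{cor:cont}, $F$ is invariant under $1_{\{d\}}$, hence under all finitely supported translations. As $\mu$ is a product measure, the conditional expectation of $F$ given the coordinates in $\D_n$ is constant for every $n$. So $F$ is constant.

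\emph{Type III.} For every $r>0$, there are $k_n\in K$ with
\begin{align}
\label{eq:escape}
k_n&\to0\ \text{ pointwise}, & \|k_n\|^2&\to r.
\end{align}
Indeed, take pairwise disjoint dyadic intervals $I_n$. The positive numbers $b_n=\sum_{d\in\D\cap I_n}\beta_d$ tend to $0$, so $k_n=\lfloor\sqrt{r/b_n}\rfloor1_{I_n}$ will do.

Suppose that a $\sigma$-finite invariant measure is equivalent to $\mu$, and write it as $e^{\phi}\mu$ with $\phi:X\to\R$ Borel. Invariance means $\log R_k(x)=\phi(x)-\phi(x+k)$ for $k\in K$. By \eqref{eq:RN},
\begin{align*}
\phi(x+k_n)+\phi(x-k_n)-2\phi(x)&=\|k_n\|^2\quad\text{almost everywhere}.
\end{align*}
The left-hand side tends to $0$ in measure by corollary \ref{cor:cont}, whereas the right-hand side tends to $r>0$. This is a contradiction, and $\scrM$ is a type III factor by (b).

\emph{Hyperfiniteness.} The increasing type I factors $\fA_n$ generate $\scrM$. Hence, so do the mutually commuting type I factors $P_0=\fA_0$ and $P_n=\fA_{n-1}'\cap\fA_n$, $n\geq1$. Each $P_n$ has separable predual and is thus generated by an increasing sequence $(P_{n,i})_i$ of finite-dimensional unital $*$-subalgebras. The finite-dimensional algebras $\bigvee_{n\leq i}P_{n,i}$ increase with $i$ and generate $\scrM$.
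\end{proof}
\end{theo}

This completes the proof of the structure theorem. Theorem \ref{th:hom} is \cite[Theorem 3.24]{BS19}, and theorem \ref{th:inhom} contains \cite[Proposition 3.28 to Theorem 3.31]{BS19}.

\subsection{The subtype}
\label{sec:subtype}
The sequences \eqref{eq:escape} also determine the subtype. For this, we need one more standard fact \cite{Kri76, CT77}: the crossed product of a free nonsingular action $K\act(X,\mu)$ is a factor of type III$_1$ if and only if its Maharam extension,
\begin{align}
\label{eq:maharam}
k\cdot(x,s)&=(x+k,s+\log R_k(x)), & (x,s)&\in X\times\R,
\end{align}
is ergodic for the product of $\mu$ and the Lebesgue measure.

\begin{theo}
\label{th:III1}
For every $\beta\in\ell^1(\D)$, the factor $\scrM$ is of type III$_1$.
\begin{proof}
Let $F$ be the indicator function of a Borel set that is invariant under \eqref{eq:maharam}. We regard $x\mapsto F_x=F(x,\,\cdot\,)$ as a Borel map to the unit ball of $L^\infty(\R)$, which is compact and metrizable in the weak$^*$ topology. With $\theta_sf=f(\,\cdot-s)$, invariance reads $F_{x+k}=\theta_{\log R_k(x)}F_x$. Note that $s\mapsto\theta_sf$ is weak$^*$ continuous.

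Fix $r>0$, and take $k_n$ as in \eqref{eq:escape}. By corollary \ref{cor:cont}, we may pass to a subsequence such that $F_{x\pm k_n}\to F_x$ for almost every $x$. Since $\int(R_{k_n}+R_{-k_n})\,d\mu=2$, Fatou's lemma provides, for almost every $x$, a further subsequence along which both $R_{k_n}(x)$ and $R_{-k_n}(x)$ have finite limits. By \eqref{eq:RN}, the product of these limits is $e^{-r}$, so they are of the form $e^{s_\pm}$ with $s_++s_-=-r$. Invariance gives $F_x=\theta_{s_\pm}F_x$ in the limit, and hence $F_x=\theta_rF_x$.

For almost every $x$, this holds for all rational $r>0$, so that $F_x$ is constant. Thus, $F$ is a $K$-invariant function of $x$ alone, and it is constant by theorem \ref{th:inhom}.
\end{proof}
\end{theo}

\begin{remark}[Local algebras]
\label{rem:local}
For a non-empty open interval $\cS\subset(0,1)$, the local algebra $\scrM(\cS)\subset\scrM$ is generated by the tensor factors of the edges whose closures lie in $\cS$. Let $K(\cS)\subset K$ be generated by the indicator functions of these edges. For $\beta\in\ell^1(\D)$, proposition \ref{prop:crossed} identifies $\scrM(\cS)$ with
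\begin{align*}
L^\infty\Big(\Z^{\D\cap\cS},\bigotimes_{d\in\D\cap\cS}m_d\Big)\rtimes K(\cS).
\end{align*}
The last two proofs apply with $d\in\cS$ and $\overline{I_n}\subset\cS$. Hence, every $\scrM(\cS)$ is a hyperfinite factor of type III$_1$ as well.
\end{remark}

\section{Conclusion}
\label{sec:con}
The two parts of the structure theorem differ in whether a translation by a step function can be read off from a typical configuration. For homogeneous states, the local frequencies reveal it modulo $N_{\fr}$, so the distinct translates of $\mu$ add up to a $\sigma$-finite invariant measure. For summable $\beta$, all translates are equivalent, and the parallelogram law excludes an equivalent invariant measure. Summability is also the exact condition for $\omega$ to be faithful on $\scrM$, and thus to define a modular time evolution of the whole algebra.\\[0.1cm]
Like the structure theorem itself, our argument is confined to abelian $G$, since it uses the group law of $\hat G$ from \eqref{eq:refine} onward. The non-abelian extension proposed in \cite[Section 5]{BS19} is not addressed here.

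\end{document}
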